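\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{mainthm1}{Theorem 1}
\newtheorem*{mainthm2}{Theorem 2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{Sym}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Area}{\operatorname{Area}}
\allowdisplaybreaks

\title[Minimal surfaces in $\R^4$ with three planar ends]{Minimal surfaces in $\R^4$ with three planar ends:\\ A uniform symmetry bound and desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
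We study complete embedded minimal surfaces in $\R^4$ of genus $g\geq2$ with three embedded planar ends. Lee and Yeon proved that such a surface has fewer than $4(g+1)$ symmetries if its ends are parallel to those of the union of the Lagrangian catenoid and its center plane. We show that the number of symmetries is bounded independently of the genus, and that it is also at most $2(g+1)$. The first bound holds for every prescribed triple of pairwise transverse planes. If the transverse planes are not prescribed, there is exactly one surface of each genus $g\geq 2$ with at least $4(g+1)$ symmetries. These surfaces converge to the union of the Lagrangian catenoid and its center plane.
\end{abstract}

\maketitle

\section{Introduction}
Hoffman and Meeks \cite{HM} characterized the Costa--Hoffman--Meeks surface of genus $g$, among complete embedded minimal surfaces in $\R^3$ with finite total curvature and three ends, by having at least $4(g+1)$ symmetries. They also showed that the union of a catenoid and the plane through its waist arises as a limit of these surfaces \cite{HM2}. In $\R^4$, the classification of Hoffman and Osserman \cite{HO} contains a counterpart of the catenoid with planar ends, the Lagrangian catenoid. In suitable coordinates on $\R^4=\C^2$, it is $\Sigma_{LC}=\{z\bar w=1\}$. Among the planes
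\begin{align*}
Q_1=\{w=0\},\qquad Q_2=\{z=w\},\qquad Q_3=\{z=0\},
\end{align*}
$Q_1$ and $Q_3$ are its asymptotic planes, and the \emph{center plane} $Q_2$ contains its waist circle. (Our $w$ is the conjugate of the one in \cite{LY1,LY2}.)

Lee and Yeon asked whether $\Sigma_{LC}\cup Q_2$ can be desingularized. They proved in \cite{LY1} that a minimal surface of genus one with planar ends parallel to $Q_1,Q_2,Q_3$ is a holomorphic curve. To discuss higher genus, we call $S_g\subset\R^4$ \textbf{admissible} if it is a complete, connected, oriented, embedded minimal surface with finite total curvature, genus $g\geq2$, and three embedded planar ends whose asymptotic planes are pairwise transverse. We write $\Sym(S_g)$ for the group of isometries of $\R^4$ preserving $S_g$.

\begin{thmA}[Theorem 2 in \cite{LY2}]
If $S_g$ is admissible with ends parallel to $Q_1,Q_2,Q_3$, then $|\Sym(S_g)|<4(g+1)$.
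\end{thmA}

This allows the symmetry group to grow linearly with the genus. Our main result shows that it cannot grow at all.

\begin{mainthm1}[Theorems \ref{uniform} and \ref{explicit}]\leavevmode
\begin{itemize}
\item[(1)] For any three pairwise transverse planes in $\R^4$, and in particular for $Q_1,Q_2,Q_3$, there is a constant $N$ such that every admissible surface with ends parallel to these planes, of any genus, has at most $N$ symmetries.
\item[(2)] If $S_g$ is admissible with ends parallel to $Q_1,Q_2,Q_3$, and $d$ is the largest proper divisor of $g+1$, then $|\Sym(S_g)|\leq4d\leq2(g+1)$.
\end{itemize}
\end{mainthm1}

We also remove from Theorem A the assumption that the planes are $Q_1,Q_2,Q_3$. The outcome is an analogue of both theorems of Hoffman and Meeks.

\begin{mainthm2}[Theorem \ref{classification}]
For every $g\geq2$ there is, up to isometry and scaling, exactly one admissible surface $M_g$ with at least $4(g+1)$ symmetries. It has exactly $4(g+1)$ symmetries, and its asymptotic planes are $\{w=0\}$ and $\{w=\pm T_gz\}$, where
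\begin{align}\label{Tg}
T_g=\frac{\Gamma(1+\frac\eps2)\,\Gamma(\frac{1-\eps}2)}{\Gamma(1-\frac\eps2)\,\Gamma(\frac{1+\eps}2)}>1,\qquad\eps=\frac1{g+1}.
\end{align}
After isometries and scalings, $M_g$ converges to $\Sigma_{LC}\cup Q_2$ as $g\to\infty$, as varifolds and smoothly away from the waist circle.
\end{mainthm2}

The triple $(Q_1,Q_2,Q_3)$ is congruent to the one obtained by replacing $T_g$ with its limit $1$. Thus $\Sigma_{LC}\cup Q_2$ can be desingularized once its ends are allowed to tilt slightly. It also follows that the constant $N$ cannot be chosen uniformly on any neighborhood of $(Q_1,Q_2,Q_3)$.

We expect that no admissible surface has ends parallel to $Q_1,Q_2,Q_3$. We do not prove this. Without a symmetry assumption we exclude only one of the possible orientations of the ends (Lemma \ref{signs}). Also, $N$ is obtained by compactness and is not explicit.

Theorem 1(2) and Theorem 2 use the cyclic covering method of \cite{HM}, as adapted to $\R^4$ in \cite{LY2}. The surfaces $M_g$ have the conformal type of the Costa--Hoffman--Meeks surfaces, as do the examples in $\R^5$ with logarithmically growing ends found in \cite{LY3}. This method requires the quotient by the rotations to be a sphere. In Theorem 1(1) the quotient has arbitrary genus, and we use a balancing formula instead. It is based on the correspondence between circle-invariant minimal surfaces and straight lines in $\R^3$; see Lotay and Oliveira \cite[Lemma 4.1]{LO}, and Foscolo and Trinca \cite{FT} for related desingularizations in Gibbons--Hawking spaces. The main term of the formula measures the failure of circle invariance, much like the axial excess in Simon's work on cylindrical tangent cones \cite{S2}.

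The paper is organized as follows. Section \ref{pre} collects preliminaries, and Section \ref{sym} describes the symmetry group. Section \ref{rot} treats surfaces with a rotation of order $g+1$ and proves Theorem 1(2). Theorem 2 is proved in Section \ref{ex}, and Theorem 1(1) in Section \ref{large}.

\section{Preliminaries}\label{pre}
\subsection{Weierstrass data in complex coordinates}
An admissible surface is the image of a conformal harmonic embedding $X:\Sigma_g\setminus\{q_1,q_2,q_3\}\to\R^4$, where $\Sigma_g$ is a closed Riemann surface \cite{HO}. The ends are embedded and planar exactly when $\partial X$ has a double pole without residue at each $q_j$ \cite[Proposition 2.1]{JL}. Each end is then the graph over its asymptotic plane of a function of size $O(|x|^{-1})$ with gradient $O(|x|^{-2})$. Let $P_j$ be the plane through the origin parallel to the end $q_j$. The monotonicity formula gives
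\begin{align}\label{area}
\Area(S_g\cap B_r(x))\leq3\pi r^2\quad\text{for all }x\in\R^4,\ r>0.
\end{align}

Given an orthogonal complex structure, write $X=(z,w)$, $\Phi=\partial X$ and $\Psi=\partial\overline X$. These are $\C^2$-valued meromorphic $1$-forms, and
\begin{align*}
dX=\Phi+\overline\Psi,\qquad\Phi\cdot\Psi:=\Phi_1\Psi_1+\Phi_2\Psi_2=0.
\end{align*}
The second equation expresses conformality. If $P_j$ is a complex line, exactly one of $\Phi,\Psi$ has a pole at $q_j$. We call the end \textbf{positive} if it is $\Phi$, and \textbf{negative} otherwise. Likewise, a point with complex tangent plane is positive if $\Psi$ vanishes there and negative if $\Phi$ does. Reversing the orientation of $S_g$ changes all signs.

The next lemma is a form of the classical calibration argument for complex curves.

\begin{lemma}\label{signs}
If $S_g$ is admissible and $P_1,P_2,P_3$ are complex lines, then the three ends do not all have the same sign.
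\end{lemma}
\begin{proof}
Suppose that all ends are positive. Then $\Psi$ is holomorphic, and $X=c_j/\zeta+O(1)$ in a coordinate $\zeta$ at $q_j$. The leading term of $\Phi\cdot\Psi=0$ gives $c_j\cdot(\Psi/d\zeta)(q_j)=0$. By Stokes' theorem,
\begin{align*}
\sum_{l=1}^2\int\overline\Psi_l\wedge\Psi_l=\sum_{l=1}^2\int dX_l\wedge\Psi_l=-2\pi i\sum_{j=1}^3c_j\cdot\frac{\Psi}{d\zeta}(q_j)=0.
\end{align*}
Hence $\Psi=0$, and $X$ is meromorphic with three simple poles. So $S_g$ is a plane cubic and $g\leq1$, a contradiction.
\end{proof}

\subsection{Limits of minimal surfaces}\label{gmt}
We use the following results.
\begin{itemize}
\item[(1)] The area ratios of a stationary varifold about a point are nondecreasing, and are constant only for cones. The supports of convergent stationary integral varifolds converge locally in the Hausdorff sense \cite{S}.
\item[(2)] Stationary integral varifolds with locally bounded mass subconverge to a stationary integral varifold. Near a point where the limit has density one, it is smooth and the convergence is smooth with multiplicity one (Allard \cite{A}).
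\item[(3)] A varifold limit of minimal surfaces without boundary has no boundary modulo $2$ (White \cite{W}).
\item[(4)] A stationary integral $1$-varifold in an open subset of $\R^3$ is a locally finite union of segments with integer multiplicities (Allard and Almgren \cite{AA}).
\end{itemize}
We call a varifold as in (4) an \textbf{even net} if an even number of edges, counted with multiplicity, leave each point. Its density at a point is half this number. By (1), we have:
\begin{itemize}
\item[(5)] If an even net in $\R^3$ has density at most $2$ at infinity and density greater than $1$ at $y$, then it consists of four rays from $y$, counted with multiplicity, whose unit directions sum to zero.
\end{itemize}

\section{Symmetry Group}\label{sym}
Let $S_g$ be admissible. Since it lies in no hyperplane, $\Sym(S_g)$ acts faithfully on $\Sigma_g$ by conformal and anticonformal maps. Hence it is finite, and we may assume that it fixes the origin. Following \cite{HM,LY2}, let $\HH$ be the subgroup preserving each end and the orientation of $S_g$. It is cyclic, because it fixes $q_1$. We put $m=|\HH|$. As $\HH$ is the kernel of a homomorphism to $\mathfrak S_3\times\mathbb Z_2$, the order of $\Sym(S_g)$ divides $12m$.

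\begin{lemma}\label{group}
If $m\geq2$, then the asymptotic planes pass through the origin, $X(q_0)=0$ for some $q_0\in\Sigma_g$, and
\begin{align*}
g+1=m(\gamma+1),
\end{align*}
where $\gamma$ is the genus of $\Sigma_g/\HH$. If $m=2$, then $\HH=\{\pm I\}$. If $m\geq3$, the following hold.
\begin{itemize}
\item[(1)] For some orthogonal complex structure, $\HH$ is generated by multiplication by $\rho=e^{2\pi i/m}$. The planes $P_1,P_2,P_3$ and $P_0:=T_0S_g$ are complex lines.
\item[(2)] For a suitable labeling and orientation, $q_0,q_1,q_3$ are positive and $q_2$ is negative.
\item[(3)] Every symmetry fixes $q_2$. In particular, $|\Sym(S_g)|\leq4m$.
\end{itemize}
\end{lemma}
\begin{proof}
A generator $A$ of $\HH$ acts on each of $P_1,P_2,P_3$ as a rotation of order $m$. We choose it to rotate $P_1$ by the angle $2\pi/m$. If $m=2$, transversality gives $A=-I$. An orientation-preserving involution of $\Sigma_g$ has an even number of fixed points, so $0\in S_g$.

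If $m\geq3$, then $A$ has no real eigenvalue. It cannot have four distinct eigenvalues, since it would then have only two invariant planes. Thus $A=\cos(2\pi/m)I+\sin(2\pi/m)J$ for an orthogonal complex structure $J$, and the $A$-invariant planes are complex lines. By Lemma \ref{signs}, we may assume that $q_1,q_3$ are positive and $q_2$ is negative. The multiplier of $A$ on $\Sigma_g$ is $\rho^{-1}$ at $q_1,q_3$ and $\rho$ at $q_2$. The only other possible fixed point is a preimage of $0$, where the multiplier is $\rho$ or $\rho^{-1}$ according as the point is positive or negative. The product of the local monodromies of a cyclic covering is trivial, so these exponents sum to zero modulo $m$. Hence $q_0$ exists and is positive. Every symmetry normalizes $\HH$ and so conjugates $J$ to $\pm J$. It therefore preserves the partition of the ends by sign, which proves (3).

In both cases a nontrivial element of $\HH$ fixes only the origin of $\R^4$. So the invariant affine planes contain the origin, and the Riemann--Hurwitz formula reads $2g-2=m(2\gamma-2)+4(m-1)$.
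\end{proof}

\begin{lemma}\label{maximal}
If $|\Sym(S_g)|\geq4(g+1)$, then $m=g+1$ and $|\Sym(S_g)|=4m$.
\end{lemma}
\begin{proof}
For $m\geq3$ this follows from Lemma \ref{group}. Suppose that $m\leq2$. Since $g$ is odd when $m=2$, we must have $|\Sym(S_g)|=12m$. So there are symmetries $B,C$ preserving the orientation of $S_g$ such that $B$ has order $3$ and permutes the ends cyclically, while $C$ fixes $q_1$ and exchanges $q_2,q_3$. The group generated by $B$ and $\HH$ is cyclic and normal, so $CBC^{-1}=B^{-1}$.

If $B$ fixes no nonzero vector, then $B=-\frac12I+\frac{\sqrt3}2J'$ for an orthogonal complex structure $J'$. It commutes with all orthogonal complex structures inducing the opposite orientation of $\R^4$. One of these makes $q_1$ a positive end, and hence makes all three ends positive. This contradicts Lemma \ref{signs}.

Otherwise $B$ fixes a plane $F$ pointwise and rotates $F^\perp$, and $C$ acts on $F^\perp$ as a reflection. As $C^2\in\HH\subset\{\pm I\}$, we get $C^2=I$, and so $C=-I$ on $P_1$. Thus $P_1$ lies in a hyperplane containing $F$. Then $0\neq P_1\cap F\subset P_1\cap BP_1$, contrary to transversality.
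\end{proof}

\section{Surfaces with a Rotation of Order $g+1$}\label{rot}
In this section and the next, $m=g+1\geq3$ and $\eps=1/m$, unless stated otherwise.

\subsection{The Weierstrass data}
By Lemma \ref{group}, $\Sigma_g/\HH$ is a sphere. Choose a coordinate $u$ on it with $u(q_0)=0$ and $u(q_2)=\infty$, and put $u_j=u(q_j)$ for $j=1,3$. The multipliers found above determine the covering:
\begin{align*}
\Sigma_g:\quad f^m=\frac u{D(u)},\qquad D(u)=\Big(1-\frac u{u_1}\Big)\Big(1-\frac u{u_3}\Big),
\end{align*}
where the generator of $\HH$ acts by $f\mapsto\rho f$. Here $f$ is a local coordinate at $q_0,q_2$, and $1/f$ is one at $q_1,q_3$. The forms $\Phi/f$ and $f\Psi$ descend to the sphere. Comparing orders at the four branch points gives
\begin{align}\label{data}
\Phi=f\,\frac{\mathbf a(u)\,du}{uD(u)},\qquad\Psi=\frac1f\,\frac{\mathbf b(u)\,du}{D(u)},\qquad\mathbf a\cdot\mathbf b=0,
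\end{align}
where $\mathbf a,\mathbf b$ are $\C^2$-valued polynomials with $\deg\mathbf a\leq2$ and $\deg\mathbf b=1$. The lines $P_1,P_3$ are spanned by $\mathbf a(u_1),\mathbf a(u_3)$, and $P_2$ is spanned by the conjugate of the leading coefficient $\mathbf b'$.

Since $P_1\neq P_3$, the direction of $\mathbf b$ is not constant. So its components $b_1,b_2$ are coprime, and
\begin{align}\label{ab}
\mathbf a=l(u)\,(b_2,-b_1),\qquad\deg l\leq1.
\end{align}
Moreover, $\mathbf b(u_j)$ is not parallel to $\mathbf b'$ for $j=1,3$. This means that $P_2$ is orthogonal to neither $P_1$ nor $P_3$.

\subsection{Period computation}
We first consider the following data on $f^m=u/(1-u^2)$, where $T>0$ and $\beta\in\C$:
\begin{align}\label{model}
\Phi=f\,\frac{(1,\,Tu)\,du}{u(1-u^2)},\qquad\Psi=\frac\beta f\,\frac{(-Tu,\,1)\,du}{1-u^2}.
\end{align}
The automorphism $\Lambda(u,f)=(-u,e^{i\pi\eps}f)$ satisfies
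\begin{align}\label{Lambda}
\Lambda^*(\Phi+\overline\Psi)=e^{i\pi\eps}\operatorname{diag}(1,-1)\,(\Phi+\overline\Psi).
\end{align}

\begin{lemma}\label{period}
For the data \eqref{model}, the form $\Phi+\overline\Psi$ is exact if and only if $T=T_g$ and $\beta=4^{-\eps}$. Moreover, $T_g>1$.
\end{lemma}
\begin{proof}
The residues vanish by equivariance under $\Lambda^2$. The complement of the graph $u^{-1}([-1,1])$ is a disk, so the cycles of this graph generate $H_1(\Sigma_g)$. By \eqref{Lambda}, it suffices to consider the cycles formed by two of the $m$ edges over $[0,1]$, pushed off the pole $q_1$. The corresponding periods are $\rho^j-\rho^k$ times the finite part of $\int_0^1(\Phi+\overline\Psi)$, taken with $f>0$.

The finite part of $2\int_0^1u^{2p-1}(1-u^2)^{q-1}du$ is the analytically continued beta function $B(p,q)$. So the periods vanish if and only if
\begin{align*}
B\big(\tfrac\eps2,-\eps\big)=\bar\beta T\,B\big(1-\tfrac\eps2,\eps\big),\qquad T\,B\big(\tfrac{1+\eps}2,-\eps\big)=-\bar\beta\,B\big(\tfrac{1-\eps}2,\eps\big).
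\end{align*}
By the duplication formula $\sqrt\pi\,\Gamma(1\pm\eps)=2^{\pm\eps}\Gamma(\frac{1\pm\eps}2)\Gamma(1\pm\frac\eps2)$, these equations become $\bar\beta T=4^{-\eps}T_g$ and $\bar\beta/T=4^{-\eps}/T_g$. This proves the first claim. Since $\log\Gamma$ is strictly convex, its increment over $[1-\frac\eps2,1+\frac\eps2]$ exceeds its increment over $[\frac{1-\eps}2,\frac{1+\eps}2]$. Hence $T_g>1$.
\end{proof}

\subsection{Nonexistence for the planes $Q_1,Q_2,Q_3$}
In \cite{LY2}, the symmetries outside $\HH$ are used to obtain $u_3=-u_1$. We derive this from the period conditions instead.

\begin{prop}\label{norot}
No admissible surface with ends parallel to $Q_1,Q_2,Q_3$ has $m=g+1$.
\end{prop}
\begin{proof}
The only orthogonal complex structures preserving all $Q_j$ are $\pm i$, so we may use the given coordinates. As the negative end is orthogonal to neither of the others, we may assume that $P_j=Q_j$. Then $b_1(u_1)=b_2(u_3)=0$, and $\mathbf b'$ is parallel to $(1,1)$. After multiplying $X$ by a complex number, \eqref{data} and \eqref{ab} give
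\begin{align*}
\Phi=f\,\frac{l_0+l_1u}u\Big(\frac1{u-u_1},\frac{-1}{u-u_3}\Big)du,\qquad\Psi=\frac1f\Big(\frac1{u-u_3},\frac1{u-u_1}\Big)du.
\end{align*}
Here $l_0\neq0$, because $X$ is an immersion at $q_0$.

The cup product of two meromorphic forms $\phi,\phi'$ without residues is $2\pi i\sum\operatorname{res}\big((\int\phi)\phi'\big)$. Summing the residues at $q_1,q_2,q_3$, we obtain
\begin{align*}
\big([\Phi_j]\cup[\Psi_k]\big)_{j,k}=2\pi im^2\begin{pmatrix}l_1&-l_0/u_1\\ l_0/u_3&-l_1\end{pmatrix}.
\end{align*}
Since $[\Psi_k]=-[\overline\Phi_k]$, the left side is skew-Hermitian. Hence $l_1\in\R$ and $l_0/u_3=-\bar l_0/\bar u_1$, so $|u_1|=|u_3|$. Rescaling $u$ at the outset, and exchanging $z$ and $w$ if necessary, we may assume that
\begin{align*}
u_1=\bar u_3=e^{i\varphi},\qquad0<\varphi\leq\frac\pi2.
\end{align*}
Then $l_0$ is purely imaginary.

Along a lift of the segment from $0$ to $u_3$, define the convergent integrals
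\begin{align*}
I_0=\int\frac{f\,du}{u(u-u_1)},\qquad I_1=\int\frac{f\,du}{u-u_1},\qquad I'=\int\frac{du}{f\,(u-u_3)}.
\end{align*}
The function $z$ vanishes at $q_0$ and tends to $0$ at $q_3$. Thus $l_0I_0+l_1I_1+\overline{I'}=0$. The same argument for $w$, along the conjugate path to $q_1$, gives $-l_0\overline{I_0}-l_1\overline{I_1}+I'=0$. Together these yield
\begin{align}\label{two}
l_1I_1=0,\qquad l_0I_0I'=-|I'|^2.
\end{align}

Put $u=u_3s$ and $\kappa=e^{-2i\varphi}$. Then
\begin{align*}
I_0I'=e^{-i\varphi}\int_0^1s^{\eps-1}(1-s)^{-\eps}(1-\kappa s)^{-1-\eps}ds\int_0^1s^{-\eps}(1-s)^{\eps-1}(1-\kappa s)^\eps ds.
\end{align*}
The first integral is $(1-\kappa)^{-2\eps}$ times the second. This follows for real $\kappa<1$ from the substitution $s\mapsto(1-s)/(1-\kappa s)$, and in general by analytic continuation. Therefore
\begin{align*}
I_0I'=e^{-i\varphi}\bigg(\int_0^1s^{-\eps}(1-s)^{\eps-1}\Big(\frac{1-\kappa s}{1-\kappa}\Big)^\eps ds\bigg)^2.
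\end{align*}
We have $0\leq\arg(1-\kappa s)\leq\arg(1-\kappa)=\frac\pi2-\varphi$. So $I_0I'\neq0$, and
\begin{align*}
-\varphi-2\eps\Big(\frac\pi2-\varphi\Big)\leq\arg(I_0I')\leq-\varphi.
\end{align*}
By \eqref{two}, $I_0I'$ is purely imaginary. Since $2\eps<1$, this forces $\varphi=\frac\pi2$.

Now $\kappa=-1$, and the integrand of $I_1$ has constant argument. So $I_1\neq0$ and $l_1=0$. Replace $u$ by $u/u_1$ and $(z,w)$ by a suitable multiple of $(z+w,z-w)$. The data become \eqref{model} with $T=1$, contradicting Lemma \ref{period}.
\end{proof}

\begin{thm}\label{explicit}
If $S_g$ is admissible with ends parallel to $Q_1,Q_2,Q_3$, then $|\HH|$ is a proper divisor of $g+1$ and $|\Sym(S_g)|\leq4|\HH|$.
\end{thm}
\begin{proof}
The first claim follows from Lemma \ref{group} and Proposition \ref{norot}. Since $Q_1,Q_3$ is the only orthogonal pair, every symmetry preserves the end parallel to $Q_2$. This gives the second claim.
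\end{proof}

\section{Existence and Uniqueness with $4(g+1)$ Symmetries}\label{ex}
Let $X=(z,w)$ be given by \eqref{model} with $T=T_g$, $\beta=4^{-\eps}$ and $X(q_0)=0$, and let $M_g$ be its image. The form $\Phi_1$ has no zero away from the ends. So $X$ is a complete minimal immersion of genus $g$, with three embedded planar ends asymptotic to $\{w=\pm Tz\}$ and $\{w=0\}$. The maps $\Lambda$ and $(u,f)\mapsto(\bar u,\bar f)$ induce the symmetries $e^{i\pi\eps}(z,-w)$ and $(\bar z,\bar w)$, which generate a group of order $4m$. We will also use the following form of \eqref{model}:
\begin{align}\label{df}
\Phi=m\,\frac{(1,\,Tu)}{1+u^2}\,df,\qquad\Psi=m\beta\,\frac{(Tu^2,\,-u)}{1+u^2}\,d\Big(\frac1f\Big).
\end{align}

\begin{lemma}\label{embedded}
The immersion $X$ is an embedding.
\end{lemma}
\begin{proof}
Since $X$ is proper, it suffices to prove injectivity. Where $f$ is real, $u$ is real, and so $z$ is real by symmetry. By \eqref{df} and equivariance, $z=\frac m2f+o(1)$ at $q_1,q_3$, and $z=m\beta T/\bar f+o(1)$ at $q_2$. The maximum principle on $\{\pm\Im f>0\}$ shows that $\Im z$ and $\Im f$ have the same sign everywhere. Applying $\Lambda$, the same holds for $\Im(e^{-ik\pi\eps}z)$ and $\Im(e^{-ik\pi\eps}f)$ for every integer $k$. It is therefore enough to prove injectivity on $\{0\leq\arg f\leq\pi\eps\}$. The function $u$ identifies this set with the closed upper half-plane.

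Put $F=e^{-i\pi\eps/2}f$ and $\sigma=\operatorname{artanh}u$, so that $\sigma$ ranges over the strip $0\leq\Im\sigma\leq\frac\pi2$. The coordinate functions $\xi=\Re(e^{-i\pi\eps/2}w)$ and $\eta=\Im(e^{-i\pi\eps/2}z)$ satisfy
\begin{align*}
d\xi=\Re\Big[\Big(TF+\frac\beta F\Big)d\sigma\Big],\qquad d\eta=\Im\Big[\Big(\frac Fu+\frac{\beta Tu}F\Big)d\sigma\Big].
\end{align*}
Since $|\arg F|\leq\pi\eps/2$, the real part of $TF+\beta/F$ is bounded below by a positive constant. On the imaginary $u$-axis we have $F>0$, and so $\xi=0$. Thus $\xi$ has the sign of $\Re u$, and each level set of $\xi$ is an arc, namely a graph over $\Im\sigma$. It remains to show that $X$ is injective on each such arc.

On $\{\xi=0\}$, write $u=iy$. The derivative of $\Re(e^{-i\pi\eps/2}z)$ in $y$ is $(F/y+\beta Ty/F)/(1+y^2)>0$. For the other arcs we may assume, by the symmetry $u\mapsto-\bar u$, that $\varphi=\arg u\in[0,\frac\pi2)$. The derivative of $\eta$ along the arc is a nonzero multiple of
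\begin{align*}
\Re\Big[\Big(\frac Fu+\frac{\beta Tu}F\Big)\Big(T\overline F+\frac\beta{\overline F}\Big)\Big].
\end{align*}
The four terms of this product have arguments $\pm\varphi$ and $\pm(2\arg F-\varphi)$. As $f^m=(u^{-1}-u)^{-1}$ has argument in $[\varphi,\pi-\varphi]$, we have $|\arg F|\leq\eps(\frac\pi2-\varphi)$. So all four terms have positive real part, and $\eta$ is strictly monotone on the arc.
\end{proof}

\begin{thm}\label{classification}
Up to isometry and scaling, $M_g$ is the only admissible surface of genus $g$ with at least $4(g+1)$ symmetries, and it has exactly this many. As $g\to\infty$, the surfaces $\frac1{g+1}M_g$ converge to the union of a Lagrangian catenoid and its center plane, as varifolds and smoothly away from the waist circle.
\end{thm}
\begin{proof}
By Lemmas \ref{embedded} and \ref{maximal}, $M_g$ is admissible and has exactly $4(g+1)$ symmetries. Let $S_g$ be admissible with at least $4(g+1)$ symmetries. By Lemmas \ref{group} and \ref{maximal}, its data have the form \eqref{data}, and some symmetry $U$ preserves its orientation and exchanges $q_1,q_3$. The orientation-preserving stabilizer of $q_2$ is cyclic, so $U$ commutes with $\HH$ and is unitary. On the quotient it acts by $u\mapsto-u$. We may thus take $u_1=1$ and $u_3=-1$. After composing with an element of $\HH$, we may assume that $U$ induces $\Lambda$.

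For $U_0=e^{-i\pi\eps}U$, this gives $\mathbf a(-u)=U_0\mathbf a(u)$ and $\mathbf b(-u)=-\overline{U_0}\,\mathbf b(u)$. Since $\mathbf a(\pm1)$ are independent, $U_0$ is an involution other than $\pm I$. In unitary coordinates with $U_0=\operatorname{diag}(1,-1)$, we have
\begin{align*}
\mathbf a=(c_1+c_3u^2,\,c_2u),\qquad\mathbf b=(d_1u,\,d_2),\qquad d_1\neq0.
\end{align*}
The equation $\mathbf a\cdot\mathbf b=0$ gives $c_3=0$ and $c_1d_1+c_2d_2=0$, and then $c_1c_2\neq0$. After a scaling and a diagonal unitary map, the data are \eqref{model}. Lemma \ref{period} now gives $S_g=M_g$.

As $m\to\infty$, both $T$ and $\beta$ tend to $1$. The two roots $u$ of $f^m(1-u^2)=u$ tend locally uniformly to $0$ and $\infty$ on $\{0<|f|<1\}$, and to $\pm1$ on $\{|f|>1\}$. On each of these four sheets, $X$ has mean zero over the circles $|f|=\mathrm{const}$, by equivariance. Hence \eqref{df} shows that $X/m$ converges on them to
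\begin{align*}
(f,0),\qquad(1/\bar f,0),\qquad\tfrac12\big(f+1/\bar f,\ \pm(f-1/\bar f)\big).
\end{align*}
Away from their common circle, these maps parametrize the Lagrangian catenoid $\{(z+w)(\overline{z-w})=1\}$ and its center plane $\{w=0\}$. Any varifold limit contains this union. By \eqref{area}, the remainder is stationary with density zero at infinity, so it vanishes. Allard's theorem gives the smooth convergence.
\end{proof}

\section{Nonexistence for Large Symmetry Groups}\label{large}
\begin{thm}\label{uniform}
For any pairwise transverse planes $P_1,P_2,P_3$, the orders of the symmetry groups of all admissible surfaces with ends parallel to these planes are bounded.
\end{thm}

The proof is by contradiction. Subsection \ref{s1} derives a balancing formula. Subsections \ref{s2} and \ref{s3} show that a surface with large $m$ consists of four almost circle-invariant sheets, joined inside a very thin tube around a circle. In Subsection \ref{s4}, we use this description to show that the two sides of the formula have different signs.

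\subsection{A balancing formula}\label{s1}
Let $S$ be admissible with $m\geq3$, placed as in Lemma \ref{group}. For $x=(z,w)$, consider the Hopf map
\begin{align*}
h(x)=\tfrac12\big(|z|^2-|w|^2,\ 2\Re z\bar w,\ 2\Im z\bar w\big)\in\R^3,\qquad n=\frac h{|h|}.
\end{align*}
We have $|h|=|x|^2/2$ and $dh(ix)=0$, and $dh$ is $|x|$ times an isometry on $(ix)^\perp$. The complex line $P_j$ is the preimage of a ray, whose unit direction we denote by $n_j$ $(0\leq j\leq3)$.

Split the Killing field $ix$ along $S$ into its tangential part $K$ and normal part $Z$. Since $S$ is minimal, $K$ is divergence free and $Z$ is a Jacobi field. Put
\begin{align*}
a=\frac{|K|}{|x|},\qquad b=\frac{|Z|}{|x|},\qquad d\mu=\frac{b^2}{|x|^2}\,dA.
\end{align*}
Then $a^2+b^2=1$ and $|dh(K)|=ab|x|^2$. Also, $b=O(|x|)$ at the origin and $b=O(|x|^{-2})$ at infinity. For $e\in\R^3$, let $A_e$ be the traceless Hermitian matrix with $e\cdot h=\frac12\langle A_ex,x\rangle$, and let $Y_e=A_ex/|x|^2$. Thus $\langle Y_e,\xi\rangle=e\cdot dh(\xi)/|x|^2$.

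\begin{lemma}
There is a smooth $1$-form $\lambda_e$ on $\R^3\setminus\{0\}$, depending only on $e$ and with coefficients homogeneous of degree $-2$, such that
\begin{align}\label{div}
\operatorname{div}_SY_e=-2(e\cdot n)\frac{b^2}{|x|^2}+h^*\lambda_e(K).
\end{align}
Consequently,
\begin{align}\label{balance}
2\pi\,e\cdot(n_1+n_2+n_3-n_0)=-2\int_S(e\cdot n)\,d\mu+\int_Sh^*\lambda_e(K)\,dA.
\end{align}
\end{lemma}
\begin{proof}
Put $\hat x=x/|x|$ and $v=i\hat x$. The symmetrized derivative of $Y_e$ is $|x|^{-2}\mathcal D$, where
\begin{align*}
\mathcal D(\xi,\xi)=\langle A_e\xi,\xi\rangle-2\langle A_e\hat x,\xi\rangle\langle\hat x,\xi\rangle.
\end{align*}
As $A_e$ is Hermitian and traceless, every unit vector $\eta\perp v$ satisfies
\begin{align*}
\mathcal D(\eta,\eta)=-e\cdot n,\qquad\mathcal D(v,v)=e\cdot n,\qquad\mathcal D(v,\eta)=\langle A_ev,\eta\rangle.
\end{align*}
The tangent plane has an orthonormal basis $\tau,\ av+b\eta$ with unit vectors $\tau,\eta\perp v$, and $K=a|x|(av+b\eta)$. Hence
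\begin{align*}
|x|^2\operatorname{div}_SY_e=-2(e\cdot n)b^2+2ab\langle A_ev,\eta\rangle.
\end{align*}
The $1$-form $\xi\mapsto2|x|^{-3}\langle A_ev,\xi-\langle\xi,v\rangle v\rangle$ is circle-invariant and annihilates $v$. It therefore equals $h^*\lambda_e$ for a form $\lambda_e$, which has the stated homogeneity. This proves \eqref{div}. Integrating over $S\cap\{R^{-1}\leq|x|\leq R\}$ and letting $R\to\infty$ gives \eqref{balance}.
\end{proof}

\subsection{The limit at large scales}\label{s2}
Suppose that Theorem \ref{uniform} fails. Since $|\Sym|\leq12m$, there are admissible surfaces $S^k$ with ends parallel to $P_1,P_2,P_3$ and $m_k\to\infty$. We pass to subsequences freely. Only finitely many orthogonal complex structures preserve $P_1$, so we may assume that the one in Lemma \ref{group} is independent of $k$.

\begin{lemma}\label{macro}
The vector $e=n_1+n_2+n_3$ has length one, and the four vectors $e_0=-e$ and $e_j=n_j$ $(j=1,2,3)$ are distinct. After scaling, the following hold.
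\begin{itemize}
\item[(1)] $S^k$ converges as varifolds to $V=h^{-1}(\NN)$. Here $\NN$ consists of the segment from $0$ to $e/2$ and the three rays from $e/2$ in the directions $n_1,n_2,n_3$.
\item[(2)] There are points $p_k\in S^k$ with $b(p_k)=1$ and $p_k\to p\in h^{-1}(e/2)$.
\item[(3)] Let $t=|h-h(p_k)|$ and fix $t_1>0$. Then
\begin{align}\label{flat}
b\to0\quad\text{and}\quad\frac{|\nabla t|}{|x|}\to1
\end{align}
uniformly on $(S^k\setminus\{0\})\cap\{t\geq t_1\}$, where $\nabla$ is the gradient on $S^k$. Near each point $x$ of this set, $S^k$ is a single graph at a scale comparable to $|x|$, with uniform scale-invariant bounds.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{area}, any sequence of dilates of the $S^k$ subconverges. The limit is invariant under $x\mapsto e^{i\theta}x$, because $m_k\to\infty$. Away from the origin it is thus the preimage of an integral $1$-varifold in $\R^3\setminus\{0\}$, and $h$ pushes its area forward to $2\pi$ times length. This $1$-varifold is stationary, as one sees by testing with the fields $Y_{\xi(h(x))}$, for vector fields $\xi$ on $\R^3\setminus\{0\}$, and using \eqref{div} with $b=0$. By White's theorem it is an even net. In particular, a limit that is a cone about the origin is a sum of complex lines with integer multiplicities.

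Scale so that $\Area(S^k\cap B_1)=3\pi/2$. Let $V$ be the limit and $\NN$ its net. The density of $V$ at $0$ is an integer in $[1,3/2]$, so it is $1$. Hence $\NN$ is a single segment near $0$. Adding the opposite ray, we obtain an even net $\widehat\NN$ in $\R^3$, whose density at infinity is at most $2$ by \eqref{area}. By Subsection \ref{gmt}, $\widehat\NN$ is one line, two disjoint lines, or four rays from a point. The first case contradicts the normalization. So $V$ has density $3$ at infinity. By monotonicity, whenever $R_k\to\infty$, every limit of $S^k/R_k$ is a cone of density $3$.

We claim that this cone is $\mathbf C=P_1+P_2+P_3$. Fix $c>0$ so small that the sets $U_j=\{\operatorname{dist}(x,P_j)\leq c|x|\}$ meet pairwise only at $0$. Let $R_k'\geq1$ be the least number with $S^k\cap\{|x|\geq R_k'\}\subset\bigcup U_j$. On $S^k\cap U_j\cap\{|x|\geq R_k'\}$, the function $\operatorname{dist}(\cdot,P_j)$ is subharmonic and tends to $0$ at infinity. So it is at most $cR_k'$. If $R_k'\to\infty$, the limit of $S^k/R_k'$ is a cone within bounded distance of $\mathbf C$, and hence is supported in $\mathbf C$. But by the minimality of $R_k'$, it contains a unit vector at distance at least $c$ from $\mathbf C$. Thus $R_k'$ is bounded, and the $S^k$ lie within a fixed distance of $\mathbf C$. Being connected, $S^k$ meets each $U_j$ on every sphere of radius greater than $R_k'$. This proves the claim. It also shows that the tangent cone of $V$ at infinity is $\mathbf C$.

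By Allard's theorem, $b(x_k)\to0$ whenever $x_k\in S^k\setminus\{0\}$ tends to $0$, to infinity, or to another point where $V$ has density one. On the other hand, $K$ has index $1$ at each of $q_0,\dots,q_3$, and $\chi(\Sigma_g)<4$. So $K$ vanishes at some $p_k\neq0$, and $b(p_k)=1$. Hence $p_k$ subconverges to a point $p\neq0$ where $V$ has density greater than one.

It follows that $\widehat\NN$ consists of four rays from $h(p)$, and that all four edges at $h(p)$ belong to $\NN$. One ray passes through the origin, and the others have directions $n_1,n_2,n_3$. The directions sum to zero, so $e=h(p)/|h(p)|$. If $-e$ were one of the $n_j$, the other two would coincide. Thus the four directions are distinct. We finally rescale so that $|p|=1$. Part (3) follows from Allard's theorem applied to $V$ and to $\mathbf C$.
\end{proof}

\subsection{The limit at small scales}\label{s3}
Fix $\delta\in(0,1)$ and define
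\begin{align*}
E_k=\int_{S^k\cap\{t\leq1/4\}}b^2\,dA,\qquad r_k=(\delta E_k)^{1/3}.
\end{align*}
By Lemma \ref{macro}, $E_k>0$ and $E_k\to0$. Below, constants $C$ are independent of $k$ and $\delta$, and $o(1)$ refers to $k\to\infty$ with $\delta$ fixed. For $s\leq1/4$, the tube $\{t\leq s\}$ is covered by $C/s$ balls of radius $s$. So \eqref{area} and the Cauchy--Schwarz inequality give
\begin{align}\label{L1}
\int_{S^k\cap\{t\leq s\}}b\,dA\leq C(sE_k)^{1/2}.
\end{align}

\begin{lemma}\label{micro}
The convergence \eqref{flat} is uniform on $(S^k\setminus\{0\})\cap\{t\geq r_k\}$.
\end{lemma}
\begin{proof}
\emph{Step 1: the blow-ups.} Let $r_k\leq s_k\to0$, let $\theta_k$ be any angles, and consider
\begin{align*}
\widetilde S^k=(e^{-i\theta_k}S^k-p_k)/s_k.
\end{align*}
The integral of $b^2$ over a bounded part of $\widetilde S^k$ is at most $E_k/s_k^2\leq r_k/\delta\to0$. So any limit is tangent to $ip$ almost everywhere and, being stationary, is invariant under translation in this direction. Identifying $(ip)^\perp$ with $\R^3$ by $dh_p$, we write it as $\NN'\times\R$ with $\NN'$ an even net. Since $V$ has density $2$ along the circle through $p$, monotonicity shows that $\NN'$ has density at most $2$ at infinity.

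We show that $\NN'$ does not depend on the angles. Let $\theta(x)$ be the argument of the Hermitian product of $x$ with $p$. Near the circle, $d\theta(K)=1+O(b)$. For $\phi\in C_c^\infty(\R^3)$, put $\phi_k=\phi((h-h(p_k))/s_k)$. Let $\nu_k$ be the push-forward under $\theta$ of the signed measure $s_k^{-1}\phi_k\,d\theta(K)\,dA$ on $S^k$. As $\operatorname{div}K=0$, every smooth function $\chi$ on the circle satisfies
\begin{align*}
\int\chi'\,d\nu_k=-\frac1{s_k}\int_{S^k}\chi(\theta)\,d\phi_k(K)\,dA.
\end{align*}
By \eqref{L1}, $\nu_k$ thus has a density whose total variation is at most
\begin{align*}
C_\phi s_k^{-2}(s_kE_k)^{1/2}\leq C_\phi\delta^{-1/2}.
\end{align*}
This density has period $2\pi/m_k$, so it differs from its mean by $o(1)$ uniformly. Test $\nu_k$ against a bump function of integral one and width $s_k$, centered at $\theta(p_k)+\theta_k$. This shows that $\int_{\NN'}\phi$ is the limit of these means, which do not involve $\theta_k$.

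Hence, along a subsequence for which $\widetilde S^k$ converges with $\theta_k=0$, it has the same limit for all choices of $\theta_k$. In other words, the convergence is uniform in the angle. Since $b(p_k)=1$, Allard's theorem shows that $\NN'$ has density greater than one at $0$. So $\NN'$ consists of four rays from $0$, counted with multiplicity.

\emph{Step 2: the directions of the rays.} Choose closed circular cones $\mathcal C_j\subset\R^3$ around the $e_j$ $(0\leq j\leq3)$ that meet pairwise only at $0$. Suppose that
\begin{align}\label{cones}
h-h(p_k)\in\bigcup_j\mathcal C_j\quad\text{on }S^k\cap\{s_k\leq t\leq1/4\}.
\end{align}
We claim that the rays of $\NN'$ then have directions $e_0,\dots,e_3$. Let $G_j$ be the part of the set in \eqref{cones} lying over $\mathcal C_j$. Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $c\in\R^3$, apply the divergence theorem on $G_j$ to $(\zeta(t/s_k)-\zeta(8t))Y_c$. By \eqref{div} and \eqref{L1}, $\int_{G_j}|\operatorname{div}Y_c|\to0$. Therefore
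\begin{align*}
\frac1{s_k}\int_{G_j}\zeta'(t/s_k)\langle\nabla t,Y_c\rangle\,dA-8\int_{G_j}\zeta'(8t)\langle\nabla t,Y_c\rangle\,dA\to0.
\end{align*}
On the preimage of a ray from $h(p_k)$ with unit direction $e'$, we have $\langle\nabla t,Y_c\rangle=c\cdot e'$. So the second term tends to $2\pi c\cdot e_j$, by Lemma \ref{macro}. By the uniformity in Step 1, the first tends to $2\pi c\cdot\sum e'$, summed over the rays of $\NN'$ in $\mathcal C_j$. Thus each of the four cones contains a ray. It then contains exactly one, with direction $e_j$.

\emph{Step 3: conclusion.} Let $s_k$ be the least number in $[r_k,1/4]$ for which \eqref{cones} holds. By Lemma \ref{macro}, $s_k\to0$. If $s_k>r_k$ along a subsequence, then $S^k$ has a point with $t=s_k$ lying over the boundary of some $\mathcal C_j$. This contradicts Step 2 and the convergence of supports. Hence \eqref{cones} holds with $s_k=r_k$ for large $k$, and Step 2 applies to every sequence $r_k\leq s_k\to0$.

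Given $x_k\in S^k$ with $r_k\leq t(x_k)\to0$, take $s_k=t(x_k)$ and $\theta_k=\theta(x_k)-\theta(p_k)$. The rescaled points subconverge to a point of density one of $\NN'\times\R$. So Allard's theorem gives \eqref{flat} at $x_k$. Points with $t$ bounded below are covered by Lemma \ref{macro}.
\end{proof}

\begin{lemma}\label{orbits}
For large $k$, there is a compact domain $\Omega_k\subset S^k\cap\{t\leq3r_k\}$, bounded by closed orbits of $K$, with the following property. The set $S^k\setminus(\Omega_k\cup\{0\})$ lies in $\{t\geq r_k\}$ and is foliated by $\HH$-invariant closed orbits $\Gamma$ of $K$. On each of them, $\int_\Gamma ds/|x|\leq3\pi$, and $|x|$ is constant up to a factor $1+o(1)$.
\end{lemma}
\begin{proof}
The function $t$ is proper on $S^k$. By Lemma \ref{micro}, its only critical point in $\{t\geq r_k\}$ is the origin. This is a nondegenerate local maximum, since $n_0\to e$. So $\{t\geq r_k\}$ consists of a disk around $q_0$ and three annular ends.

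The flux of $K$ through the circle $|x|=R$ on an end is
\begin{align*}
\int\frac{\langle ix,x^\top\rangle}{|x^\top|}\,ds=-\int\frac{\langle Z,x^\perp\rangle}{|x^\top|}\,ds.
\end{align*}
It is independent of $R$ and tends to $0$, so it vanishes. On each of the four components, $K$ is therefore the rotated gradient of a function $\psi$. This function is $\HH$-invariant, because $\HH$ is finite and preserves $d\psi$. We have $|\nabla\psi|=a|x|$ and $|dt(K)|\leq b|x|^2$. By Lemma \ref{micro}, we can choose the sign of $\psi$ so that $d\psi/dt=1+o(1)$ along the gradient lines of $t$.

By \eqref{L1} and the coarea formula, there is $t_0\in[r_k,2r_k]$ with
\begin{align*}
\int_{\{t=t_0\}}b\,ds\leq C(E_k/r_k)^{1/2}=C\delta^{-1/2}r_k.
\end{align*}
Along each of the four circles forming $\{t=t_0\}$, we have $|d\psi|\leq Cb\,ds$, and $\HH$ acts freely. So the oscillation of $\psi$ on each circle is at most $C\delta^{-1/2}r_k/m_k=o(r_k)$. In each component of $\{t\geq t_0\}$, consider the set where $\psi$ exceeds its maximum on the boundary circle. It contains all points of the component with $t\geq3r_k$. Each level set of $\psi$ in its closure, other than the origin, meets every gradient line of $t$ in the component exactly once. It is thus an $\HH$-invariant closed orbit of $K$. Let $\Omega_k$ be the complement of these four sets.

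Parametrize an orbit by $\sigma=\int ds/|x|$. Then $dx/d\sigma=ix+o(|x|)$, and so
\begin{align*}
x(\sigma)=e^{i\sigma}x(0)+o(|x(0)|)\quad\text{for }0\leq\sigma\leq3\pi.
\end{align*}
In particular, no orbit closes up at $\sigma=3\pi$. The quantity $\int_\Gamma ds/|x|$ depends continuously on $\Gamma$, and it tends to $2\pi$ as $\Gamma$ approaches $q_j$. Hence it is always less than $3\pi$. The statement about $|x|$ follows from the same formula.
\end{proof}

\subsection{Estimates and conclusion}\label{s4}
\begin{lemma}\label{estimates}
For large $k$,
\begin{align}
\Big|\int_{S^k}h^*\lambda_e(K)\,dA\Big|&\leq C\big(m_k^{-1}+\delta^{1/2}\big)\,\mu(S^k),\label{est1}\\
\mu(S^k\cap\{t\geq1/4\})&\leq Cm_k^{-2}\,\mu(S^k).\label{est2}
\end{align}
\end{lemma}
\begin{proof}
Let $\Gamma$ be an orbit from Lemma \ref{orbits}, and let $R$ be a value of $|x|$ on it. By $\HH$-invariance, $h|_\Gamma$ traverses $m_k$ times a closed curve of length
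\begin{align*}
L=\frac1{m_k}\int_\Gamma|x|\,b\,ds.
\end{align*}
Constant $1$-forms integrate to zero over this curve, and the derivative of $\lambda_e$ is bounded by $CR^{-6}$ near it. Hence, by the Cauchy--Schwarz inequality,
\begin{align*}
\Big|\int_\Gamma h^*\lambda_e(K)\frac{ds}{|K|}\Big|=\Big|\int_\Gamma h^*\lambda_e\Big|\leq Cm_kR^{-6}L^2\leq\frac C{m_k}\int_\Gamma\frac{b^2}{|x|^2}\frac{ds}{|K|}.
\end{align*}
Since $dA=d\psi\,ds/|K|$, the contribution of $S^k\setminus\Omega_k$ to \eqref{est1} is at most $C\mu(S^k)/m_k$.

The field $K$ is divergence free and tangent to $\partial\Omega_k$, so $\int_{\Omega_k}dh(K)\,dA=0$. On $\Omega_k$ we may therefore subtract from $\lambda_e$ its value at $h(p_k)$. By \eqref{L1},
\begin{align*}
\Big|\int_{\Omega_k}h^*\lambda_e(K)\,dA\Big|\leq Cr_k\int_{\Omega_k}b\,dA\leq Cr_k^{3/2}E_k^{1/2}=C\delta^{1/2}E_k.
\end{align*}
As $E_k\leq C\mu(S^k)$, this proves \eqref{est1}.

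Now let $x\in S^k\setminus\{0\}$ with $t(x)\geq1/4$. By Lemma \ref{macro}(3) and interior estimates for the Jacobi equation, there is a fixed $c\in(0,1/4)$ such that
\begin{align*}
|Z|+|x||\nabla Z|\leq C|x|\,\mu(B_{2c|x|}(x))^{1/2}\quad\text{on }S^k\cap B_{c|x|}(x).
\end{align*}
The same bound then holds for the derivative of $dh(K)=-dh(Z)$ along the orbit through $x$. On this orbit, $h$ is periodic in arclength with period at most $C|x|/m_k$. So each component of $dh(K)$ vanishes somewhere within that distance of $x$. Since $|dh(K)|=ab|x|^2$ and $a\to1$, we obtain
\begin{align*}
b(x)^2\leq Cm_k^{-2}\,\mu(B_{2c|x|}(x)).
\end{align*}
Integrate this against $|x|^{-2}dA$. Fubini's theorem and \eqref{area} give \eqref{est2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
Apply \eqref{balance} to $S^k$ with the unit vector $e=n_1+n_2+n_3$. The left side is $2\pi(1-e\cdot n_0)\geq0$. Since $h(p_k)\to e/2$, we have $e\cdot n\geq1/2$ on $\{t\leq1/4\}$ for large $k$. By Lemma \ref{estimates}, the right side is at most
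\begin{align*}
\big(-1+Cm_k^{-1}+C\delta^{1/2}\big)\,\mu(S^k).
\end{align*}
Here $\mu(S^k)>0$, because $b(p_k)=1$. If we first fix $\delta$ small and then take $k$ large, the right side is negative. This contradiction proves the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972), 417--491.
\bibitem{AA} W. K. Allard and F. J. Almgren, \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.
\bibitem{FT} L. Foscolo and F. Trinca, \emph{Unstable minimal spheres with degree-1 Gauss lift in hyperk\"ahler 4-manifolds}, arXiv:2410.20396.
\bibitem{HM} D. Hoffman and W. H. Meeks III, \emph{Embedded minimal surfaces of finite topology}, Ann. of Math. \textbf{131} (1990), 1--34.
\bibitem{HM2} D. Hoffman and W. H. Meeks III, \emph{Limits of minimal surfaces and Scherk's fifth surface}, Arch. Ration. Mech. Anal. \textbf{111} (1990), 181--195.
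\bibitem{HO} D. Hoffman and R. Osserman, \emph{The geometry of the generalized Gauss map}, Mem. Amer. Math. Soc. \textbf{28} (1980), no. 236.
\bibitem{JL} J. Lee, \emph{Minimal surfaces in $\R^4$ like the Lagrangian catenoid}, J. Geom. Anal. \textbf{32} (2022), Paper No. 98.
\bibitem{LY1} J. Lee and E. Yeon, \emph{Minimal surfaces in $\R^4$ with three planar ends I: Holomorphicity and uniqueness}, arXiv:2504.02282.
\bibitem{LY2} J. Lee and E. Yeon, \emph{Minimal surfaces in $\R^4$ with three planar ends II: Symmetry and nonexistence}, arXiv:2610.32111.
\bibitem{LY3} J. Lee and E. Yeon, \emph{Embedded minimal surfaces with three ends associated with the Hoffman--Osserman catenoids}, arXiv:2610.34856.
\bibitem{LO} J. D. Lotay and G. Oliveira, \emph{Special Lagrangians, Lagrangian mean curvature flow and the Gibbons--Hawking ansatz}, arXiv:2002.10391.
\bibitem{S} L. Simon, \emph{Lectures on geometric measure theory}, Proc. Centre Math. Anal. Austral. Nat. Univ. \textbf{3}, 1983.
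\bibitem{S2} L. Simon, \emph{Cylindrical tangent cones and the singular set of minimal submanifolds}, J. Differential Geom. \textbf{38} (1993), 585--652.
\bibitem{W} B. White, \emph{Currents and flat chains associated to varifolds, with an application to mean curvature flow}, Duke Math. J. \textbf{148} (2009), 41--62.
\end{thebibliography}

\end{document}
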